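# The tropicalization of totally positive matrices, by one transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Niv proved that the valuations of totally positive matrices over real Puiseux series are exactly the Monge matrices, and that these are exactly the tropically totally nonnegative matrices with finite entries. We give a half-page proof using only the Leibniz formula and one transposition. It also covers matrices with entries $-\infty$, and it extends to every ordered field with a convex valuation. We then prove their tropical Loewner–Whitney theorem directly, without the classical one.

## 1. The theorems

Let $\mathbb K$ be the ordered field of generalized Puiseux series $\sum a_kt^{b_k}$, with real coefficients and real exponents decreasing to $-\infty$. A series is positive if its leading coefficient is positive. Its valuation is its leading exponent. We put $\operatorname{val}0=-\infty$ and $t^{-\infty}=0$. For $x,y\ge0$,
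$$
\operatorname{val}(xy)=\operatorname{val}x+\operatorname{val}y,\qquad
\operatorname{val}(x+y)=\max(\operatorname{val}x,\operatorname{val}y). \tag{1}
$$
In particular, $\operatorname{val}$ is nondecreasing on nonnegative elements, and positive integers have valuation $0$. A *lift* of a matrix $A$ over $\mathbb R_{\max}=\mathbb R\cup\{-\infty\}$ is a matrix $X$ with nonnegative entries such that $\operatorname{val}X=A$ entrywise.

Fix a size $n\times m$. Let $\mathsf{TP}$ and $\mathsf{TN}$ be the sets of matrices over $\mathbb K$ whose minors are all positive, respectively all nonnegative. Let $\mathsf{TN}(\mathbb K^*)$ consist of the matrices in $\mathsf{TN}$ with no zero entry.

For a $k\times k$ matrix $B$ over $\mathbb R_{\max}$, the *weight* of $\sigma\in S_k$ is $\sum_iB_{i\sigma(i)}$, and $\operatorname{per}B$ is the maximum weight. This tropical minor is *nonnegative* if some even permutation attains the maximum. This restates the definition in [GN18], which asks that all maximizers be even, or that both parities occur, or that $\operatorname{per}B=-\infty$.

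Let $\mathsf{TN}^{\rm trop}$ be the set of matrices over $\mathbb R_{\max}$ whose tropical minors are all nonnegative. Let $\mathsf{TN}_2^{\rm trop}$ be defined in the same way with minors of order at most $2$. Thus $\mathsf{TN}_2^{\rm trop}$ is the set of *Monge matrices*:
$$
A_{ij}+A_{i'j'}\ \ge\ A_{ij'}+A_{i'j}\qquad(i<i',\ j<j'). \tag{M}
$$
The suffix $(\mathbb R)$ restricts a class to matrices with finite entries.

**Theorem A** ([GN18, Theorems A, 3.4 and 5.8]). *For all $n,m$,*
$$
\mathsf{TN}_2^{\rm trop}(\mathbb R)=\mathsf{TN}^{\rm trop}(\mathbb R)=\operatorname{val}\mathsf{TN}(\mathbb K^*)=\operatorname{val}\mathsf{TP},
$$
$$
\mathsf{TN}_2^{\rm trop}=\mathsf{TN}^{\rm trop}=\operatorname{val}\mathsf{TN}.
$$

The first line is the main theorem of [GN18].

Their second theorem concerns the product $(A\odot B)_{ij}=\max_k(A_{ik}+B_{kj})$. The identity for this product has $0$ on the diagonal and $-\infty$ elsewhere. A *tropical Jacobi matrix* is obtained from the identity by setting one entry, on or adjacent to the diagonal, to a finite value.

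**Theorem B** ([GN18, Theorem B and Table 2]). *For $A\in\mathbb R_{\max}^{n\times n}$, the following are equivalent:*

- (a) $A\in\operatorname{val}(\mathrm{GL}_n\cap\mathsf{TN})$;
- (b) $A\in\mathsf{TN}^{\rm trop}$ *and* $\operatorname{per}A\neq-\infty$;
- (c) *$A$ is Monge and its diagonal entries are finite;*
- (d) *$A$ is a product of tropical Jacobi matrices.*

## 2. Previous proofs, and what is new

The difficulty in Theorem A is to lift a Monge matrix to a totally positive one. The obvious lift can fail:
$$
A=\begin{pmatrix}0&0&-1\\0&0&0\\-1&0&0\end{pmatrix}\ \text{is Monge, but}\quad \det(t^{A_{ij}})=-(1-t^{-1})^2<0.
$$

**The original proof.** Gaubert and Niv multiply $(t^{A_{ij}})$ entrywise by a real Vandermonde matrix with widely spaced nodes. The resulting lift $X$ satisfies
$$
X_{ij}X_{i'j'}\ \ge\ q\,X_{ij'}X_{i'j}\qquad(i<i',\ j<j') \tag{2}
$$
with $q=(\min(n,m)-1)^2$. To deduce total nonnegativity [GN18, 3.5–3.7], they use four ingredients:

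- an inductive bound on products along cycles;
- Friedland's inequality between the spectral radius and the maximal cycle mean [Fr];
- Tarski's theorem, to transfer that inequality from $\mathbb R$ to $\mathbb K$;
- an estimate of the determinant through its eigenvalues in $\mathbb K[\sqrt{-1}]$.

The equality $\mathsf{TN}^{\rm trop}=\mathsf{TN}_2^{\rm trop}$ has a separate proof. Theorem B is deduced from the classical Loewner–Whitney theorem [Lo, Wh].

**Other routes.** This is the only proof of Theorem A that I know in the literature. The recent paper [SM], for example, quotes the results it needs from [GN18]. Two other ways to obtain the lift can be assembled from published work.

1. For real matrices with positive entries, Craven and Csordas [CC] showed that (2) with $q\approx4.08$ implies total positivity. Katkova and Vishnyakova [KV] obtained the sharp constant $4$, by a simultaneous induction on three determinantal inequalities that takes several pages. Either result can be transferred to $\mathbb K$.
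2. For finite square matrices, one can combine the analysis of optimal paths in planar networks in [GN20] with Lindström's lemma.

**What is new.** The contribution is the proof. The valuation does not see constants, so no good value of $q$ is needed. With $q=\min(n,m)!$, the diagonal term of each minor outweighs all its other terms together. This replaces the four ingredients above by Lemma 1 below. Arranging the inclusions in a cycle then removes the separate proof of $\mathsf{TN}^{\rm trop}=\mathsf{TN}_2^{\rm trop}$.

Section 3 is the whole proof of Theorem A. Section 4 proves Theorem B by deleting one entry at a time. Neither section relies on a cited result. Section 5 shows that the real closedness and the cross-section $a\mapsto t^a$ used in [GN18] are unnecessary, and that the value group can be arbitrary.

**Credit for the ingredients.** Correcting the obvious lift by a Vandermonde matrix is the idea of [GN18]. Undoing an inversion is the classical exchange argument for Monge matrices [BKR]. It also appears for monomials of totally nonnegative matrices [DGS, SS]. Dominance of the diagonal term is a familiar phenomenon, seen for example in large Hadamard powers [FJ]. I do not claim Lemma 1 as a new positivity criterion: for positive real matrices, [KV] gives a much better one. Section 4 is a max-plus form of Whitney's elimination [Wh], and for finite matrices its parameters are the network weights of [GN20].

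## 3. Proof of Theorem A

For a square matrix $X$, write $p_\sigma=\prod_iX_{i\sigma(i)}$, so that $\det X=\sum_\sigma\operatorname{sgn}(\sigma)\,p_\sigma$.

**Lemma 1.** *Let $X$ be a $k\times k$ matrix with nonnegative entries in an ordered field. Suppose that (2) holds with $q\ge k!$. Then $p_\sigma\le p_{\rm id}/q$ for all $\sigma\ne\mathrm{id}$, and*
$$
p_{\rm id}/q\ \le\ \det X\ \le\ 2p_{\rm id}.
$$

*Proof.* The case $k=1$ is trivial, so let $k\ge2$, whence $q>1$. Among the permutations other than the identity, choose $\sigma$ with $p_\sigma$ largest. Take $i<i'$ with $\sigma(i)>\sigma(i')$, and swap these two values to get a permutation $\tau$. By (2),
$$p_\tau\ge q\,p_\sigma .$$
If $p_\sigma>0$, then $p_\tau>p_\sigma$, so $\tau=\mathrm{id}$ by the choice of $\sigma$. Hence $p_\sigma\le p_{\rm id}/q$, and this also holds if $p_\sigma=0$. All $k!-1$ non-identity terms therefore satisfy this bound, and
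$$
|\det X-p_{\rm id}|\le\frac{k!-1}{q}\,p_{\rm id}\le\Bigl(1-\frac1q\Bigr)p_{\rm id}.\qquad\blacksquare
$$

*Proof of Theorem A.* Let $A$ be Monge. Put $q=\min(n,m)!$ and define the lift
$$
\boxed{X_{ij}=q^{\,ij}\,t^{A_{ij}}.} \tag{3}
$$
It satisfies (2), because of (M) and because
$$ij+i'j'-ij'-i'j=(i'-i)(j'-j)\ge1.$$
Every square submatrix of $X$ inherits (2). By Lemma 1, $X\in\mathsf{TN}$, and $X\in\mathsf{TP}$ if $A$ is finite.

Conversely, let $X$ be any matrix in $\mathsf{TN}$. In each square submatrix,
$$\sum_{\sigma\text{ even}}p_\sigma\ \ge\ \sum_{\sigma\text{ odd}}p_\sigma .$$
Taking valuations and using (1), we see that an even permutation attains the maximum weight. So $\operatorname{val}X\in\mathsf{TN}^{\rm trop}$.

Together with the inclusions that hold by definition, this gives
$$
\mathsf{TN}_2^{\rm trop}(\mathbb R)\subseteq\operatorname{val}\mathsf{TP}\subseteq\operatorname{val}\mathsf{TN}(\mathbb K^*)\subseteq\mathsf{TN}^{\rm trop}(\mathbb R)\subseteq\mathsf{TN}_2^{\rm trop}(\mathbb R),
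$$
$$
\mathsf{TN}_2^{\rm trop}\subseteq\operatorname{val}\mathsf{TN}\subseteq\mathsf{TN}^{\rm trop}\subseteq\mathsf{TN}_2^{\rm trop}.\qquad\blacksquare
$$

The lift (3) also realizes all tropical minors at once. Let $A$ be Monge, $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$. Taking valuations in the two conclusions of Lemma 1 gives
$$
\operatorname{val}\det X_{I,J}=A_{i_1j_1}+\dots+A_{i_kj_k}=\operatorname{per}A_{I,J}. \tag{4}
$$

## 4. Proof of Theorem B

**(a) ⇒ (b).** Theorem A gives $A\in\mathsf{TN}^{\rm trop}$. An invertible lift has some $p_\sigma\neq0$, so $\operatorname{per}A\ne-\infty$.

**(b) ⇒ (c).** The matrix $A$ is Monge, and by (4) its diagonal entries sum to $\operatorname{per}A$.

**(c) ⇒ (d).** We use induction on the number of finite off-diagonal entries. If there are none, $A$ is a product of $n$ diagonal Jacobi matrices. Otherwise, since (c) and (d) are invariant under transposition, we may assume that some entry above the diagonal is finite.

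Let $r$ be the first row containing such an entry. Let $A_{rs}$ be the last finite entry of that row, so that $s>r$. Then
$$
A_{i,s-1}=A_{is}=-\infty\quad(i<r),\qquad A_{rj}=-\infty\quad(j>s). \tag{5}
$$
The entry $A_{r,s-1}$ is finite. Indeed, either it lies on the diagonal, or $r<s-1$ and (M) gives
$$A_{r,s-1}+A_{s-1,s}\ge A_{rs}+A_{s-1,s-1}>-\infty.$$
Put $c=A_{rs}-A_{r,s-1}$.

Let $A'$ be $A$ with its $(r,s)$ entry replaced by $-\infty$. By (5), each inequality (M) with that entry on its left side has right side $-\infty$. So $A'$ still satisfies (c), and by induction it satisfies (d).

Let $E$ be the tropical Jacobi matrix with $c$ in position $(s-1,s)$. We claim that $A=A'\odot E$. Only column $s$ needs checking, and there the claim reads
$$
A_{is}=\max(A'_{is},\ A_{i,s-1}+c).
$$
For $i<r$, both sides are $-\infty$ by (5). For $i=r$, it holds by the choice of $c$. For $i>r$, it follows from the Monge inequality $A_{r,s-1}+A_{is}\ge A_{rs}+A_{i,s-1}$.

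**(d) ⇒ (a).** Lift each factor $E$ to the invertible matrix $(t^{E_{ij}})$. By (1), the product of these lifts is a lift of $A$.

This product is obtained from the identity matrix, which is totally nonnegative, by column operations. Each operation scales a column by a positive element or adds a positive multiple of a column to an adjacent column. By multilinearity, each minor then stays the same, is scaled by a positive element, or gains a positive multiple of another minor. No sign appears in the last case, because the columns are adjacent. So the product is invertible and totally nonnegative. $\blacksquare$

## 5. Complements

Nothing in this section is needed for the proofs above.

### Arbitrary ordered valued fields

**Proposition 2.** *Let $F$ be an ordered field with a convex valuation, that is, a valuation satisfying (1) for $x,y\ge0$. Let $\Gamma$ be its value group. Theorems A and B hold with $F$ and $\Gamma$ in place of $\mathbb K$ and $\mathbb R$.*

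*Proof.* Powers of $t$ were used in two places. To lift a Jacobi matrix, start from the identity matrix and use any positive lift of the distinguished entry.

To replace (3), take any lift $Y$ of the Monge matrix $A$. Consider the ratios
$$\frac{Y_{ij'}Y_{i'j}}{Y_{ij}Y_{i'j'}}\qquad(i<i',\ j<j').$$
By (M), the numerator vanishes whenever the denominator does, and otherwise the ratio has valuation at most $0$. Let $u$ be the maximum of $1$ and of those ratios that are defined. Then $\operatorname{val}u=0$, and $u\,Y_{ij}Y_{i'j'}\ge Y_{ij'}Y_{i'j}$ for all $i<i'$ and $j<j'$. So
$$X_{ij}=(uq)^{ij}\,Y_{ij},\qquad q=\min(n,m)!,$$
is a lift of $A$ satisfying (2). The rest of both proofs is unchanged. $\blacksquare$

### The remaining relations in [GN18, Theorem C]

That summary theorem contains Theorems A and B and the following further relations.

*Diagonal dominance.* By (4), the identity has maximum weight in every square submatrix of a Monge matrix.

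*The strict case.* Let $\mathsf{TP}^{\rm trop}$ be the set of finite matrices in which all maximizing permutations of all square submatrices are even. Such a matrix satisfies (M) strictly. Conversely, suppose a finite matrix satisfies (M) strictly. Undoing an inversion then strictly increases the weight, so the identity is the unique maximizer in every square submatrix. Thus $\mathsf{TP}^{\rm trop}$ is the set of finite strict Monge matrices, and all their square submatrices are strictly diagonally dominant.

*Staircase form.* Let $L^{(a,b)}$ be the $0/1$ indicator matrix of $\{i\ge a,\ j\ge b\}$. For finite $A$, telescoping gives
$$
A_{ij}=A_{i1}+A_{1j}-A_{11}+\sum_{a,b\ge2}\bigl(A_{ab}+A_{a-1,b-1}-A_{a-1,b}-A_{a,b-1}\bigr)L^{(a,b)}_{ij}.
$$
So a finite Monge matrix is a nonnegative combination of the $L^{(a,b)}$, up to adding constants to rows and columns. The converse holds because each $L^{(a,b)}$ is Monge and such constants cancel in (M).

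*Proper inclusions.* For $n,m\ge2$ we have
$$\mathsf{TP}^{\rm trop}\subsetneq\operatorname{val}\mathsf{TP}\subsetneq\operatorname{val}\mathsf{TN},$$
as the all-$0$ and all-$(-\infty)$ matrices show. For $n=m\ge2$ we have
$$\operatorname{val}\mathsf{TP}\subsetneq\operatorname{val}(\mathrm{GL}_n\cap\mathsf{TN})\subsetneq\operatorname{val}\mathsf{TN},$$
as the tropical identity and the all-$(-\infty)$ matrix show.
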